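\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\spec}{{\rm Spec}}
\newcommand{\dv}{{\rm div}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\gh}{{\rm gh}}
\newcommand{\Sum}{{\rm sum}}
\newcommand{\Sup}{{\rm sup}}

\begin{document}

\title[The CDGA of additive Chow cycles]{Modulus conditions and the differential graded algebra of additive higher Chow cycles}
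\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the sup and the sum modulus conditions define the same additive higher Chow groups, for every scheme of finite type over a field in which the modulus $m$ is invertible, and that the strong sup condition defines different ones. In characteristic zero this settles a conjecture of Krishna and Park. In characteristic zero we also show, for all schemes and for cycles of all dimensions, that the groups attached to $k[x]/(x^m)$ are sums of $m-1$ copies of those attached to the dual numbers. It follows that Park's additive Chow groups of any smooth affine or projective variety form a commutative differential graded algebra, and that this algebra is a product of $m-1$ copies of the one for $m=2$.
\end{abstract}

\maketitle

\section*{Introduction}

Additive higher Chow groups began as groups of zero-cycles, which Bloch--Esnault \cite{BE} and R\"ulling \cite{R} identified with K\"ahler differentials and de Rham--Witt forms. Park \cite{P1} defined groups $ACH_p(X,n;m)$ for cycles of any dimension $p$, using the \emph{sup} modulus condition. The main theorem of \cite{P0} states that, for a field $k$ of characteristic zero, a wedge product $\wedge$ and a Connes operator $\delta$ make $ACH_*(k,*;m)$ a commutative differential graded algebra (CDGA).

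The strongest later results of this kind are due to Krishna and Park \cite{KP1,KP2,KP3}. They treat smooth projective and smooth affine varieties, but replace the sup condition by the weaker \emph{sum} condition. Their methods need the modulus condition to pass to closed subvarieties, and the sup condition does not. They conjectured that the sum, the sup and a third \emph{strong sup} condition all give the same groups. This paper decides the conjecture in characteristic zero, extends the CDGA theorem to varieties for the original groups, and determines how the algebra depends on $m$.

Throughout, $k$ is a field, $m\geq2$ is an integer, and schemes are separated and of finite type over $k$. All cycles have integer coefficients.

In \S1 we recall the modulus conditions and the known results. In \S2 we express the conditions by valuations. The sup condition then becomes a bound on dimensions, which can be followed through geometric constructions.

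The new construction is in \S3. It is an explicit correspondence that reparametrizes one coordinate of the cube and rescales the additive coordinate $x$ at the same time. In \S4 it gives the following.

\begin{theorem}\label{A}
Let $X$ be any scheme. If $m$ is invertible in $k$, the inclusion of the sup complex of $X$ in the sum complex is a quasi-isomorphism:
$$ACH_p(X,n;m)\overset{\sim}{\longrightarrow}ACH_p^{\Sum}(X,n;m)\qquad\text{for all }p,n.$$
If $X$ is nonempty, the inclusion of the strong sup complex in the sup complex is not a quasi-isomorphism, for any $k$ and $m$.
\end{theorem}

We do not know whether the first assertion holds when the characteristic divides $m$; see Remark \ref{charp}. We also point out that \cite{P0} writes the modulus condition point by point and identifies the resulting groups with those of \cite{P1}. The two differ, and with the pointwise condition the CDGA theorem is false (Theorem \ref{failure}). We therefore use the definition of \cite{P1}.

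In \S5 a second choice of the correspondence raises the modulus of a cycle. This leads to a decomposition by ghost components.

\begin{theorem}\label{B}
If ${\rm char}(k)=0$, then for every scheme $X$ and all $p,n$ the Frobenius maps induce an isomorphism
$$ACH_p(X,n;m)\simeq ACH_p(X,n;2)^{\oplus(m-1)}.$$
\end{theorem}

Neither theorem assumes that $X$ is smooth, affine or projective. In \S6 we return to the multiplicative structure.

\begin{theorem}\label{C}
\begin{enumerate}
\item For every $k$ and $m$, $(ACH_*(k,*;m),\wedge,\delta)$ is a CDGA, and $ACH_*(X,*;m)$ is a differential graded module over it for every scheme $X$.
\item Let $X$ be smooth and either affine or projective. If $k$ is perfect and $2m$ is invertible in $k$, then $(ACH_*(X,*;m),\wedge,\delta)$ is a CDGA. If ${\rm char}(k)=0$, there is an isomorphism of CDGAs
$$ACH_*(X,*;m)\simeq\prod_{j=1}^{m-1}ACH_*(X,*;2).$$
\end{enumerate}
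\end{theorem}

Part (2) combines Theorems \ref{A} and \ref{B} with the theorem of Krishna and Park recalled as Theorem \ref{KP}. The other proofs use only elementary intersection theory.

\section{Modulus conditions and additive Chow groups}

Let $\square=\bbP^1\setminus\{1\}$, with coordinate $t$. The function $s=1/(1-t)$ identifies $\square$ with $\bbA^1$, and the faces $t=0$ and $t=\infty$ become $s=1$ and $s=0$ respectively. For a scheme $X$ put
$$B_n=X\times\bbG_m\times\square^n,\qquad P_n=X\times(\bbP^1)^n,$$
and let $x$ be the coordinate of $\bbG_m$. For an integral closed $Z\subset B_n$, let $\overline Z$ be the normalization of its closure in $\bbA^1\times P_n$. It carries the effective Cartier divisors $D=\{x=0\}$ and $E_i=\{t_i=1\}$.

\begin{definition}
We consider four conditions on $Z$.
\begin{enumerate}
\item[(sum)] $mD\leq E_1+\cdots+E_n$.
\item[(sup)] $mD\leq\sup_iE_i$ as Weil divisors, the supremum being taken coefficient by coefficient.
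\item[(loc)] Each point of $D$ has a neighborhood on which $mD\leq E_i$ for some $i$.
\item[(ssup)] $mD\leq E_i$ for some $i$.
\end{enumerate}
For $n=0$ each means $D=0$. A closed subset satisfies a condition if all its components do.
\end{definition}

We have (ssup) $\Rightarrow$ (loc) $\Rightarrow$ (sup) $\Rightarrow$ (sum), and each forces $Z$ to be closed in $X\times\bbA^1\times\square^n$. Condition (sum) is used in \cite{BE,R,KP3}, (sup) in \cite{P1,KL}, and (ssup) in \cite{KP1}. Condition (loc) is the one written in \cite{P0} for the ring $k[x]/(x^m)$.

\begin{definition}
Let $M$ be one of these conditions. An integral closed $Z\subset B_n$ of dimension $p$ is \emph{$M$-admissible} if its intersection with each face of codimension $r\geq0$ is empty, or has pure dimension $p-r$ and satisfies $M$. We call these intersections the faces of $Z$. Let $c_p^M(X,n;m)$ be the free abelian group on such $Z$. Intersection with $\{t_i=\epsilon\}$ defines $\partial_i^\epsilon$ for $\epsilon\in\{0,\infty\}$, and $\partial=\sum_i(-1)^i(\partial_i^0-\partial_i^\infty)$. Dividing by the cycles pulled back along the projections $\pr_i:B_n\to B_{n-1}$ gives a complex $\calZ^M(X;m)$. Its homology groups are $ACH_p^M(X,n;m)$, and we write $ACH=ACH^{\Sup}$.
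\end{definition}

We abbreviate $\bigoplus_pc_p^M(X,n;m)$ to $c^M(n)$. For equidimensional $X$, our group with indices $(p,n;m)$ is written ${\rm TCH}^{\dim X+n+1-p}(X,n+1;m-1)$ in \cite{KL,KP1,KP3}.

For $m'\geq m$, inclusion of cycles gives a restriction map $R$ from modulus $m'$ to modulus $m$. Push-forward and pull-back along $x\mapsto x^r$ give maps $F_r$ from modulus $rm$ to modulus $m$, and $V_r$ in the other direction. For zero-cycles over a field these are the operators of the big de Rham--Witt complex \cite{R}. In general the following is known; the affine case relies on Kai's moving lemma \cite{Kai}.

\begin{theorem}[{\cite{KP2}, \cite[Theorem 1.2]{KP3}}]\label{KP}
Let $k$ be perfect of characteristic $\neq2$, and let $X$ be smooth and either affine or projective. Then the groups $ACH_*^{\Sum}(X,*;m)$, graded by $n$, form a restricted Witt complex. In particular each is a CDGA, $R$ is a map of CDGAs, $F_r$ is a ring homomorphism, and
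$$F_rV_r=r,\qquad F_rdV_r=d,\qquad V_r(F_r(\xi)\cdot\eta)=\xi\cdot V_r(\eta).$$
\end{theorem}

Here the product is the external product of \S\ref{prod} followed by pull-back to the diagonal, and $d$ inserts the coordinate $t=1/x$.

On the side of $K$-theory, a regular noetherian $\bbQ$-algebra $S$ satisfies
$$K_{n+1}(S[x]/(x^m),(x))\simeq\bigoplus_{i\geq0}(\Omega_S^{n-2i})^{\oplus(m-1)},$$
see \cite{H}. So $m$ enters only as a number of copies. This leaves two questions.

\begin{question}
\begin{enumerate}
\item[(i)] Are the inclusions $\calZ^{\rm ssup}\subset\calZ^{\Sup}\subset\calZ^{\Sum}$ quasi-isomorphisms? For smooth projective $X$ this is \cite[Conjecture 2.9]{KP1}.
\item[(ii)] In characteristic zero, is the theory with modulus $m$ a sum of $m-1$ copies of the theory with modulus $2$?
\end{enumerate}
\end{question}

Theorems \ref{comparison}, \ref{failure} and \ref{ghost} give our answers.

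\section{Admissible cycles and arcs}

We use without comment that flat pull-back and proper push-forward commute, on the level of cycles, with proper intersection with a Cartier divisor \cite[\S1.7, \S2.3]{F}.

\subsection{Arcs}

\begin{definition}
An \emph{arc} of a closed subset $Z\subset B_n$ is a $k$-morphism $\spec(L)\to Z$, where $L$ is the fraction field of a discrete valuation ring $\calO\supset k$, whose projection to $X$ extends to $\spec(\calO)$. Its projection to $P_n$ then extends as well. The image of the closed point in $P_n$ is the \emph{center} of the arc. The \emph{dimension} of the arc is that of the closure of its center. We write $v$ for the valuation and put
$$a_i=\max\{0,-v(s_i)\}.$$
The arc is \emph{bad} if $mv(x)>\max\{0,a_1,\dots,a_n\}$.
\end{definition}

None of these data change when $v$ is extended to a finite extension of $L$. We make such extensions tacitly, so that arcs lift along surjective morphisms of schemes. Part (2) of the next lemma is a form of the containment lemma \cite[Proposition 2.4]{KP1}.

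\begin{lemma}\label{arcs}
Let $Z\subset B_n$ be closed of pure dimension $p$.
\begin{enumerate}
\item An arc of $Z$ with $v(x)>0$ has dimension at most $p-1$.
\item $Z$ satisfies {\rm(sum)} if and only if $mv(x)\leq\sum_ia_i$ for every arc.
\item $Z$ satisfies {\rm(sup)} if and only if every bad arc has dimension at most $p-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $Z$ is integral, and only arcs with $v(x)>0$ matter. Such an arc lifts to a map $\spec(\calO)\to\overline Z$, along which $D$ and $E_i$ have orders $v(x)$ and $a_i$. The closed point lands in $D$, which has pure dimension $p-1$ and is finite over $P_n$. This gives (1).

The local ring of $\overline Z$ at a generic point of $D$ defines an arc of dimension $p-1$. These arcs give the ``if'' parts of (2) and (3). Under (sum), the Cartier divisor $\sum E_i-mD$ is effective because $\overline Z$ is normal, and we can pull it back to $\calO$. Under (sup), an arc of dimension $p-1$ lands at a generic point of $D$. Some $E_i-mD$ is effective at that point, so the arc is not bad.
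\end{proof}

We shall pass from (sum) to (sup) one coordinate at a time.

\begin{definition}
Let $I\subset\{1,\dots,n\}$. A closed subset of $B_n$ of pure dimension $p$ is \emph{$I$-good} if it satisfies (sum), and every bad arc with $a_j>0$ for some $j\in I$ has dimension at most $p-2$. Let $c^I(n)\subset c^{\Sum}(n)$ be generated by the admissible $Z$ all of whose faces, including $Z$, are $I$-good as subsets of $B_n$.
\end{definition}

Under (sum), a bad arc has some $a_j>0$. Hence
$$c^\emptyset(n)=c^{\Sum}(n),\qquad c^{\{1,\dots,n\}}(n)=c^{\Sup}(n).$$

\begin{lemma}\label{slices}
Let $Z$ be $I$-good of pure dimension $p$, and fix $i$. For all but finitely many closed points $b\in\bbA^1$ the following hold.
\begin{enumerate}
\item An arc of $Z$ with $v(x)>0$ and with center in $\{s_i=b\}$ has dimension at most $p-2$.
\item The slice $Z\cap\{s_i=b\}$ is empty, or is $I$-good of pure dimension $p-1$.
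\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $Z$ is integral. Let $S$ be the set of points of $D\cap\bigcup_{j\in I}E_j$ at which none of the Cartier divisors $E_l-mD$, $1\leq l\leq n$, is effective. It is closed. Every bad arc with $a_j>0$ for some $j\in I$ lands in $S$. A generic point of $D$ lying in $S$ would define such an arc of dimension $p-1$. Thus $\dim S\leq p-2$.

Discard the finitely many $b$ for which $\{s_i=b\}$ contains $Z$, a component of $D$, or a component of $S$. For the other $b$, the intersections of $\{s_i=b\}$ with $D$ and $S$ have dimension at most $p-2$ and $p-3$. This proves both assertions.
\end{proof}

\subsection{Normalization}

In the rest of \S2, $M$ is (sum) or (sup). By Lemma \ref{arcs}, permutations of the cubical coordinates and the maps $\pr_i^*$ preserve $M$-admissibility. For $1\leq i\leq n$, let $\mu_i:B_{n+1}\to B_n$ be the flat map replacing $(s_i,s_{i+1})$ by $s_is_{i+1}$. The use of these maps to normalize cycles goes back to Bloch; for (sum) see \cite[\S3]{KP3}.

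\begin{lemma}
$\mu_i^*$ maps $c^M(n)$ to $c^M(n+1)$.
\end{lemma}

\begin{proof}
Each face of $\mu_i^{-1}Z$ is a face of $Z$, or the pull-back of one along a projection or a map $\mu_j$, and it has the right dimension. So it suffices to check that $\mu_i^{-1}Z$ satisfies $M$ when $Z$ does. Let $p=\dim Z$ and take an arc of $\mu_i^{-1}Z$. The pole order of $s_is_{i+1}$ is at most $a_i+a_{i+1}$, which settles (sum).

For (sup), we must show that a bad arc has dimension at most $p-1$. If $a_i$ and $a_{i+1}$ are both positive, the arc has the same dimension as its image in $Z$, and Lemma \ref{arcs}(1) applies. Otherwise the image is bad, so it has dimension at most $p-2$. The dimension of the arc exceeds this by at most one. Indeed, either one of $s_i,s_{i+1}$ specializes to $0$ or $\infty$, or both are units and the product of their residues is determined by the center of the image.
\end{proof}

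\begin{lemma}\label{normal}
Let $A$ be one of the cubical groups $c^M$, for any modulus, or a quotient of two such groups.
\begin{enumerate}
\item Each homology class of the nondegenerate complex of $A$ has a representative $z\in A(n)$ with $\partial_i^\epsilon z=0$ for all $i,\epsilon$.
\item For such $z$ and a permutation $\sigma$ of the cubical coordinates, $\sigma z$ is homologous to ${\rm sgn}(\sigma)z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projector $\prod_i(1-\pr_i^*\partial_i^\infty)$ identifies the nondegenerate complex with the subcomplex $A_0(n)=\bigcap_i\ker\partial_i^\infty$. In particular, forming this complex is exact in $A$. The maps $\partial_i^0$ and $\mu_i^*$ preserve $A_0$. Since $\bbA^1$ is a monoid with unit $s=1$, they make $[n-1]\mapsto A_0(n)$ an augmented simplicial abelian group. Now (1) is the normalization theorem for simplicial abelian groups.

For (2), let $\tau$ be the transposition $(i,i+1)$. Exchange the coordinates $i+1$ and $i+2$ in $\mu_i^*z$. The result has boundary $(-1)^i(\tau z+z)$.
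\end{proof}

\subsection{The external product}\label{prod}

The following product is the one of \cite{R,P0}. Let $Z\subset X\times\bbG_m\times\square^n$ and $W\subset Y\times\bbG_m\times\square^r$ be $M$-admissible of dimensions $p$ and $q$, with additive coordinates $x_1$ and $x_2$. Let
$$\kappa:Z\times W\to X\times Y\times\bbG_m\times\square^{n+r}$$
be given by $x=x_1x_2$, keeping the other coordinates.

\begin{lemma}\label{product}
The map $\kappa$ is finite, and $Z\cdot W:=\kappa_*[Z\times W]$ is $M$-admissible. Moreover $\partial(Z\cdot W)=\partial Z\cdot W+(-1)^nZ\cdot\partial W$.
\end{lemma}

\begin{proof}
Suppose that the image of an $L$-point of $Z\times W$ extends to $\calO$. Then all $a_i$ vanish, so $v(x_1),v(x_2)\leq0$ by Lemma \ref{arcs}(2). As $v(x_1x_2)=0$, both are zero and the point extends. So $\kappa$ is proper. It is also affine, hence finite.

Faces of the image are images of products of faces. It remains to check that the image satisfies $M$. For (sum), add the two inequalities. For (sup), lift a bad arc to a pair of arcs of $Z$ and $W$. We claim:
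\begin{equation}\label{count}
\parbox{0.82\textwidth}{The two centers, together with the specializations of $x_1$ and $x_2$ in $\bbP^1$, generate a field of transcendence degree at most $p+q-2$.}
\end{equation}
If $v(x_1)$ and $v(x_2)$ are positive, the two arcs contribute at most $p-1$ and $q-1$. If, say, $v(x_2)\leq0$, then the arc of $Z$ is bad and contributes at most $p-2$. The other arc gives a point of the closure of $W$ in $Y\times(\bbP^1)^{r+1}$ and contributes at most $q$. This proves \eqref{count}, and Lemma \ref{arcs}(3) applies.
\end{proof}

The product is associative, and products with degenerate cycles are degenerate. In particular the ring $\Lambda$ of zero-cycles on $\bbG_m$, with unit $[1]$, acts on all our complexes. Write $\rho$ for the coordinate of this copy of $\bbG_m$, and put $U^N=1+\rho^Nk[\rho]_{(\rho)}$. Taking the divisor on $\bbG_m$ is an isomorphism $\dv:U^1\to\Lambda$.

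\begin{corollary}\label{witt}
The action of $\Lambda$ on $ACH_p^M(X,n;m)$ factors through the ring of big Witt vectors $\bbW_{m-1}(k)=\Lambda/\dv(U^m)$.
\end{corollary}

\begin{proof}
The graph of a nonconstant $g\in U^m$ is an admissible curve in $\bbG_m\times\square$ with boundary $-\dv(g)$. Apply Lemma \ref{product}.
\end{proof}

\section{A twisting operator $T$}

\subsection{The correspondence}

Let $N\geq m$. Let $g\in U^N$ be nonconstant, and let $f\in k[\rho]$ satisfy $1\leq\deg f<m$. Fix $1\leq i\leq n$, and let $B_n^{(i)}$ be obtained from $B_n$ by replacing the $i$-th factor $\square$ with the curve $\bbG_m\setminus g^{-1}(1)$. We have two maps
$$B_n\overset{f}{\longleftarrow}B_n^{(i)}\overset{\pi}{\longrightarrow}B_n.$$
The first sets $s_i=f(\rho)$; it is flat and quasi-finite. The second sets $t_i=g(\rho)$ and replaces $x$ by $\rho x$. Both keep the remaining coordinates. For a closed $Z\subset B_n$ put $Z'=\pi(f^{-1}Z)$.

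Given integers $m_1,\dots,m_n\geq m$, say that $Z$ \emph{has modulus $(m_1,\dots,m_n)$} if all its arcs satisfy $v(x)\leq\sum_ja_j/m_j$.

\begin{lemma}\label{twist sum}
Suppose that $Z$ has modulus $(m_1,\dots,m_n)$. Then $\pi$ is finite on $f^{-1}Z$, and $Z'$ has the modulus obtained by replacing $m_i$ with $N$.
\end{lemma}

\begin{proof}
Take an $L$-point of $f^{-1}Z$ whose projection to $X$ extends to $\calO$. Its image under $f$ is an arc of $Z$, with data $x,a_j$. Its image under $\pi$ has data $x'=\rho x$ and $a_j'$, where $a_j'=a_j$ for $j\neq i$.

If $v(\rho)>0$, then $a_i=0$ and $a_i'\geq Nv(\rho)$. Hence
\begin{equation}\label{first}
v(x')\leq\sum_{j\neq i}\frac{a_j'}{m_j}+\frac{a_i'}{N}.
\end{equation}
If $v(\rho)\leq0$, then $a_i=-v(\rho)\deg f$. Hence
\begin{equation}\label{second}
v(x')\leq\sum_{j\neq i}\frac{a_j'}{m_j}+\Big(1-\frac{\deg f}{m_i}\Big)v(\rho).
\end{equation}
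Since $\deg f<m_i$, inequality \eqref{first} holds in both cases.

Suppose now that the image under $\pi$ extends to $\calO$, so that $v(x')=0$ and all $a_j'=0$. The first case is then impossible, and \eqref{second} forces $v(\rho)=0$. Thus $\rho$ and $x$ are units, and $g(\rho)$ does not specialize to $1$. So the given point extends to $\calO$. This shows that $\pi$ is proper on $f^{-1}Z$. It is quasi-finite because $g$ is nonconstant.
\end{proof}

\begin{lemma}\label{twist sup}
Let $g=1-\rho^m$ and $N=m$. Suppose that $Z$ is $I$-good of pure dimension $p$, and that $b=f(0)$ satisfies Lemma \ref{slices}(1). Then $Z'$ is $(I\cup\{i\})$-good.
\end{lemma}

\begin{proof}
By Lemma \ref{twist sum}, $Z'$ is empty or of pure dimension $p$, and satisfies (sum). Take a bad arc of $Z'$ with $a_j'>0$ for some $j\in I\cup\{i\}$, and lift it to $f^{-1}Z$. Keep the notation of the previous proof. The resulting arc of $Z$ has the same dimension as the given one, because $f$ and $g$ are finite maps $\bbP^1\to\bbP^1$. Here $s_i'=\rho^{-m}$, so $a_i'=m\max\{0,v(\rho)\}$.

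Suppose $v(\rho)>0$. Badness gives $mv(x')>a_i'=mv(\rho)$, that is, $v(x)>0$. The center of the arc of $Z$ lies in $\{s_i=f(0)\}$. By the hypothesis on $f(0)$, its dimension is at most $p-2$.

Suppose $v(\rho)\leq0$. Then $a_i'=0$, so $j\in I\setminus\{i\}$ and $a_j>0$. Moreover
$$mv(x)=mv(x')-mv(\rho)\geq mv(x')+a_i,$$
so the arc of $Z$ is bad. Its dimension is at most $p-2$ because $Z$ is $I$-good.
\end{proof}

\subsection{The operator $T$}

The correspondence creates faces at the zeros and poles of $g$. We cancel the unwanted ones by taking a difference for two polynomials $f$.

\begin{definition}
A \emph{twisting datum of type $(m,N)$} consists of a function $g\in U^N$, a decomposition $\dv(g)=\alpha+\beta$ with disjoint supports and $\alpha\neq0$, and polynomials $\phi,\psi\in k[\rho]$ of degree $<m$, such that
\begin{enumerate}
\item $\phi=1$ and $\psi=0$ at the points of $|\alpha|$;
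\item $\phi=0$ at the points of $|\beta|$;
\item $\psi$ has no zero in $|\beta|\cup\{0\}$.
\end{enumerate}
For $c\in k$ put $f_0=c\psi$ and $f_1=c\psi+\phi$. These are nonconstant for all but finitely many $c$, and we then define
$$T_i=\pi_*f_1^*-\pi_*f_0^*$$
on $c^{\Sum}(n)$, using the $i$-th coordinate.
\end{definition}

\begin{example}\label{basic}
If $m$ is invertible in $k$, there is a datum of type $(m,m)$ given by
$$g=1-\rho^m,\qquad\alpha=[1],\qquad\phi=\frac{1+\rho+\cdots+\rho^{m-1}}{m},\qquad\psi=1-\rho.$$
\end{example}

Write $\alpha=\alpha^0-\alpha^\infty$, where $\alpha^0$ and $\alpha^\infty$ are effective with disjoint supports.

\begin{proposition}\label{operator}
Fix a datum of type $(m,N)$, a cycle $z\in c^{\Sum}(n)$ and an index $i$. For all but finitely many $c\in k$ the following hold.
\begin{enumerate}
\item $T_iz\in c^{\Sum}(n)$, and for $\epsilon\in\{0,\infty\}$,
$$\partial_j^\epsilon T_iz=\begin{cases}T_{i-1}\partial_j^\epsilon z&\text{if }j<i,\\ \alpha^\epsilon\cdot(\partial_i^0z-\partial_i^\infty z)&\text{if }j=i,\\ T_i\partial_j^\epsilon z&\text{if }j>i.\end{cases}$$
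\item For the datum of Example \ref{basic}, $z\in c^I(n)$ implies $T_iz\in c^{I\cup\{i\}}(n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $z=[Z]$ is integral. For $e\in|\beta|\cup\{0\}$, the values $f_0(e),f_1(e)\in k(e)$ are injective functions of $c$. So for all but finitely many $c$ they avoid the exceptional points of Lemma \ref{slices} for every face of $Z$. Here we take $I=\emptyset$ in (1).

Let $f$ be $f_0$ or $f_1$. Let $V$ be a face of $Z$ cut out by equations not involving $t_i$. The corresponding face of $Z'$ is $V'$, to which Lemma \ref{twist sum} applies, and also Lemma \ref{twist sup} in case (2). The other faces of $Z'$ are the sets $V'\cap\{t_i=\epsilon\}$. Each is a union of finite images of fibres $V\times_{\square,f}e$, with $e\in|\alpha|\cup|\beta|$. Up to a finite extension of scalars, such a fibre is a face of $V$ if $e\in|\alpha|$, and a slice as in Lemma \ref{slices}(2) if $e\in|\beta|$. So it is empty or $I$-good of dimension $\dim V-1$. On this fibre $\rho$ is algebraic over $k$. Hence $\pi$ changes neither $v(x)$, nor the $a_j$, nor the dimension of an arc, and $a_i=0$. This proves admissibility and (2).

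The formulas for $j\neq i$ hold because $f$ and $\pi$ do not involve $t_j$. For $j=i$, the projection formula gives
$$\partial_i^0\pi_*f^*[Z]=\sum_{g(e)=0}{\rm ord}_e(g)\,\pi_*[Z\times_{\square,f}e],$$
and likewise for $\partial_i^\infty$ and the poles of $g$ in $\bbG_m$. If $e\in|\beta|$, then $f_0$ and $f_1$ restrict to the same morphism $e\to\square$, so the two terms cancel in $T_i$. If $e\in|\alpha|$, then $f_1(e)=1$ and $f_0(e)=0$, so the two push-forwards are $[e]\cdot\partial_i^0Z$ and $[e]\cdot\partial_i^\infty Z$.
\end{proof}

\begin{proposition}\label{key}
Let $k$ be infinite and let $X$ be any scheme.
\begin{enumerate}
\item If $m$ is invertible in $k$, then $\calZ^{\Sum}(X;m)/\calZ^{\Sup}(X;m)$ is acyclic.
\item For any datum of type $(m,N)$, the $n$-th power of $\alpha\in\Lambda$ annihilates the $n$-th homology of $\calZ^{\Sum}(X;m)/\calZ^{\Sum}(X;N)$.
\end{enumerate}
\end{proposition}

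\begin{proof}
In case (1) use the datum of Example \ref{basic}. In both cases let $A'\subset A$ be the two cubical groups involved. The subgroup $A'$ is stable under $\Lambda$, the $\pr_j^*$ and the $\mu_j^*$. For general $c$, the operators $T_j$ send any given finite set of elements of $A'$ into $A'$. This follows from Proposition \ref{operator}, together with Lemma \ref{twist sum} in case (2).

By Lemma \ref{normal}, a homology class is represented by some $z\in A(n)$ with all faces in $A'$. Fix $i$, choose $c$ general, and put
$$h=T_i\mu_i^*z\in A(n+1).$$
Modulo $A'$, the only nonzero faces of $\mu_i^*z$ are $\partial_i^0\mu_i^*z=\partial_{i+1}^0\mu_i^*z=z$. Proposition \ref{operator}(1) therefore gives
$$\partial h\equiv(-1)^i(\alpha\cdot z-T_iz)\pmod{A'}.$$
It also shows that all faces of $T_iz$ lie in $A'$.

We can thus repeat the step for $i=1,\dots,n$, choosing a new $c$ each time. It follows that $T_n\cdots T_1z$ represents the product of the class of $z$ with the $n$-th power of $\alpha$. In case (1) this cycle lies in $c^{\{1,\dots,n\}}(n)=A'(n)$, and $\alpha=[1]$. In case (2) it has modulus $(N,\dots,N)$ by Lemma \ref{twist sum}, so again it lies in $A'(n)$.
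\end{proof}

\section{Comparison of the modulus conditions}

\subsection{The sup and the sum conditions}

\begin{theorem}\label{comparison}
If $m$ is invertible in $k$, then $\calZ^{\Sup}(X;m)\to\calZ^{\Sum}(X;m)$ is a quasi-isomorphism for every scheme $X$.
\end{theorem}

\begin{proof}
For infinite $k$ this is Proposition \ref{key}(1). Let $k$ be finite, and write $Q(k')$ for the quotient complex of $X_{k'}$, where $k'/k$ is algebraic. Admissibility is unaffected by separable algebraic base change. So $Q(k')$ is the direct limit of the complexes for the finite subextensions. For finite $k'/k$, push-forward preserves admissibility by Lemma \ref{arcs}, and the composite $Q(k)\to Q(k')\to Q(k)$ is multiplication by $[k':k]$.

For each prime $\ell$, a homology class of $Q(k)$ vanishes over the infinite pro-$\ell$ extension of $k$. It is therefore killed by a power of $\ell$. Taking two primes shows that it is zero.
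\end{proof}

\begin{remark}\label{charp}
The hypothesis on $m$ is used only in Example \ref{basic}, but no other datum of type $(m,m)$ with $\alpha=[1]$ avoids it. If the characteristic divided $m$, the form $\rho^{-m}\phi\,dg/g$ would be regular on $\bbP^1\setminus\{1\}$ and have residue $1$ at $\rho=1$, which is impossible.
\end{remark}

\subsection{The pointwise and the strong sup conditions}

\begin{theorem}\label{failure}
Let $M$ be {\rm(loc)} or {\rm(ssup)}, and let $k$ and $m$ be arbitrary.
\begin{enumerate}
\item $ACH_1^M(k,1;m)$ is a free abelian group of infinite rank.
\item $ACH_*^M(k,*;m)$ has no ring structure with unit $[1]$.
\item For nonempty $X$, the map $ACH_*^M(X,1;m)\to ACH_*(X,1;m)$ is not injective.
\end{enumerate}
\end{theorem}

\begin{proof}
We first show that an integral surface $Z\subset\bbG_m\times\square^2$ satisfying (loc) is pulled back along a projection. This is clear if $Z$ does not dominate $\bbG_m$. Otherwise let $\overline Z\to S\to\bbA^1$ be the Stein factorization, and let $G$ be the fibre of the flat map $\overline Z\to S$ at a point above $0$. It is a connected curve, finite over $(\bbP^1)^2$.

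Let $G_i\subset G$ be the open set where $E_i-mD$ is effective. By (loc), $G=G_1\cup G_2$. We have $t_i=1$ on $G_i$, so $G_1\cap G_2$ is open and finite, hence empty. Thus, say, $G=G_1$. Then $t_1^*\calO(1)$ has degree zero on $G$, and so on the generic fibre. Hence $t_1$ is algebraic over $k(x)$, and $Z$ is the product of a curve with $\square$.

It follows that $ACH_1^M(k,1;m)$ is the kernel of $\partial$ on the free abelian group generated by the nondegenerate admissible curves. For $l\geq2m$ consider the divisors
$$C_l=\{x^ls_1(s_1-1)=1\}\subset\bbG_m\times\square.$$
Their arcs satisfy $lv(x)\leq2a_1$. They miss the faces, and the four conditions agree for $n=1$, so they are $M$-admissible. They have no degenerate components, and no two share a component. This proves (1).

The graphs used in Corollary \ref{witt} show that $ACH_0^M(k,0;m)$ is a quotient of $U^1/U^m$, which is divisible or torsion. So it has no nonzero homomorphism to a free abelian group. A ring structure with unit $[1]$ would give, for each $\eta\in ACH_1^M(k,1;m)$, such a homomorphism sending $[1]$ to $\eta$. This proves (2).

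For (3), let $S_l=\{x^ls_1(s_1-1)s_2=1\}$. Its only nonempty proper face is $C_l$, and its arcs satisfy $lv(x)\leq2a_1+a_2$. A bad arc must therefore have $a_1,a_2>0$, and so it has dimension zero. Thus $S_l$ is (sup)-admissible and $\partial S_l=C_l$. Now let $Y$ be an irreducible component of $X$. Then $Y\times C_l$ is the boundary of the (sup)-admissible cycle $Y\times S_l$. It is nonzero in $ACH^M_*(X,1;m)$, as one sees by restricting to the generic point of $Y$ and using the proof of (1) over $k(Y)$.
\end{proof}

Theorems \ref{comparison} and \ref{failure} prove Theorem \ref{A}. The step of \cite[\S5]{P0} that fails for (loc) is the admissibility of products. The square of the curve $\{x^ms=1\}$ is the surface $\{x^ms_1s_2=1\}$, which satisfies (sup) but not (loc).

\begin{remark}
The same distinction affects the regulator $R_{2,m}$ on $1$-cycles in characteristic zero. According to \cite[Theorem 3.1]{P1} it vanishes on boundaries of (sup)-admissible surfaces, and nonvanishing results are deduced in \cite{P2,KL}. This would conflict with Corollary \ref{witt}, so we give a direct counterexample for $m=2$. The surface
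$$W=\{(x,t_1,t_2,t_3)=(ab,\,1-a^2,\,2+a,\,1-b^3)\}$$
is a product of two admissible curves, so it is (sup)-admissible. Its face $t_3=0$ consists, geometrically, of three curves. On each of them the regulator is
$${\rm res}_{a=0}\,\frac{1-t_1}{x^3}\frac{dt_2}{t_2}=\frac12.$$
On the other faces one cubical coordinate is constant and the regulator is zero. So $R_{2,2}(\partial W)\neq0$. The proof in \cite{P1} assumes that (sup) survives blowing up (Definition 2.4(3) there), which fails at $a=b=0$. The regulator thus needs a stronger condition, such as (ssup), for which it is restated in \cite{KP1}.
\end{remark}

\section{The ghost decomposition}

In this section ${\rm char}(k)=0$. Fix $X,p,n$, and put
$$H(m)=ACH_p^{\Sum}(X,n;m)=ACH_p(X,n;m),$$
where the equality is Theorem \ref{comparison}.

\subsection{Weights}

For $j\geq1$, the formula $w_j([e])={\rm Tr}_{k(e)/k}(\rho(e)^{-j})$ defines a ring homomorphism $w_j:\Lambda\to k$. For $g\in U^1$ we have
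\begin{equation}\label{log}
-\rho\,g'(\rho)/g(\rho)=\sum_{j\geq1}w_j(\dv(g))\rho^j.
\end{equation}
Hence $(w_1,\dots,w_{m-1})$ identifies $\Lambda/\dv(U^m)$ with $k^{m-1}$. By Corollary \ref{witt},
$$H(m)=\bigoplus_{j=1}^{m-1}H(m)_j,$$
where $H(m)_j$ is a $k$-vector space on which $\Lambda$ acts through $w_j$. The map $R:H(m')\to H(m)$ is $\Lambda$-linear. So it sends $H(m')_j$ to $H(m)_j$ for $j<m$, and to zero for $j\geq m$.

By Lemma \ref{arcs}(2), the finite flat map $x\mapsto x^r$ defines $F_r:H(rm)\to H(m)$ and $V_r:H(m)\to H(rm)$ for every $X$.

\begin{lemma}\label{frobenius}
$F_r$ kills $H(rm)_l$ if $r\nmid l$, and it maps $H(rm)_{rj}$ isomorphically onto $H(m)_j$ for $j<m$.
\end{lemma}

\begin{proof}
For $\lambda\in\Lambda$ we have $F_r(\lambda\cdot z)=F_r\lambda\cdot F_rz$ and $w_j(F_r\lambda)=w_{rj}(\lambda)$. So $F_r$ kills the stated summands and sends $H(rm)_{rj}$ into $H(m)_j$. On cycles $F_rV_r=r$, which gives surjectivity. By base change \cite[Proposition 1.7]{F}, $V_rF_r$ is multiplication by $\dv(1-\rho^r)$. This acts on $H(rm)_{rj}$ as $r$, which gives injectivity.
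\end{proof}

\subsection{Raising the modulus}

\begin{lemma}\label{datum}
For $m\geq3$ there is a twisting datum of type $(m,m+1)$ with $w_j(\alpha)\neq0$ for $1\leq j<m$.
\end{lemma}

\begin{proof}
Choose distinct nonzero integers $e_2,\dots,e_m$ with sum zero. Put $\rho_0=1$ and $\rho_1=2$, and define $\rho_l\in\bbQ$ for $2\leq l\leq m$ by
$$\frac{1-\rho_l}{2-\rho_l}=3^{e_l}.$$
The numbers $\rho_0,\dots,\rho_m$ are distinct and nonzero. Put
$$\psi=(\rho-1)(\rho-2),\qquad\phi=\prod_{l=2}^m\frac{\rho-\rho_l}{1-\rho_l}.$$
Both have degree $<m$, and $\phi(1)=\phi(2)=1$. Choose an integer $K\neq0$ for which all
$$n_l=K\rho_l^m\prod_{l'\neq l}(\rho_l-\rho_{l'})^{-1},\qquad0\leq l\leq m,$$
are integers. Lagrange interpolation of $\rho^{m-j}$ at these $m+1$ points gives $\sum_ln_l\rho_l^{-j}=0$ for $1\leq j\leq m$. By \eqref{log}, $g=\prod_l(1-\rho/\rho_l)^{n_l}$ lies in $U^{m+1}$. With $\alpha=n_0[1]+n_1[2]$ we obtain a twisting datum. The equality $\phi(1)=\phi(2)$ gives $n_1=-2^mn_0$. Thus $w_j(\alpha)=n_0(1-2^{m-j})$, which is nonzero for $j<m$.
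\end{proof}

\begin{proposition}\label{stable}
For $m'\geq m>j$, the map $R:H(m')_j\to H(m)_j$ is an isomorphism. In particular $R:H(m')\to H(m)$ is split surjective.
\end{proposition}

\begin{proof}
We may assume $m'=m+1$. Let $m\geq3$, and take $\alpha$ from Lemma \ref{datum}. By Proposition \ref{key}(2) and the long exact homology sequence, a power of $\alpha$ kills the kernel and the cokernel of $R$. On the $j$-th summands $\alpha$ acts by the nonzero scalar $w_j(\alpha)$. So $R$ is bijective there.

For $m=2$, Lemma \ref{frobenius} with $r=2$ identifies $R:H(3)_1\to H(2)_1$ with $R:H(6)_2\to H(4)_2$, which we have just treated.
\end{proof}

\begin{theorem}\label{ghost}
For $1\leq j<m$ there is a unique map $\gh_j:H(m)\to H(2)$ such that the composites
$$H(2m)\overset{R}{\longrightarrow}H(m)\overset{\gh_j}{\longrightarrow}H(2)\quad\text{and}\quad H(2m)\overset{R}{\longrightarrow}H(2j)\overset{F_j}{\longrightarrow}H(2)$$
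agree. Together these maps give an isomorphism $H(m)\simeq H(2)^{\oplus(m-1)}$.
\end{theorem}

\begin{proof}
By Proposition \ref{stable} and Lemma \ref{frobenius}, the second composite maps $H(2m)_j$ isomorphically onto $H(2)=H(2)_1$, and kills the other summands. By Proposition \ref{stable} again, $R$ identifies $H(m)$ with the quotient $\bigoplus_{j<m}H(2m)_j$ of $H(2m)$. Both assertions follow.
\end{proof}

This proves Theorem \ref{B}.

\section{The CDGA of additive Chow groups}

The field $k$ is again arbitrary. For $Z\subset B_n$, let $dZ\subset B_{n+1}$ be the graph of $t=1/x$ over $Z\setminus\{x=1\}$, with the new coordinate placed first. It misses the two new faces. On an arc with $v(x)>0$ the new coordinate specializes to $\infty$, so it affects neither badness nor dimension. Hence $d$ preserves (sup)-admissibility. Also $\partial d=-d\partial$, so $d$ acts on $ACH_*(X,*;m)$.

The homotopy in the next lemma is the variant of Totaro's curve \cite{T} used in \cite[\S6]{P0}. What has to be checked is that it satisfies (sup).

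\begin{lemma}\label{leibniz}
For $\xi\in ACH_p(X,n;m)$ and $\eta\in ACH_q(Y,r;m)$ we have $2d^2\xi=0$ and
$$d(\xi\cdot\eta)=d\xi\cdot\eta+(-1)^n\xi\cdot d\eta,\qquad\xi\cdot\eta=(-1)^{nr}\eta\cdot\xi,$$
where $X\times Y$ is identified with $Y\times X$.
\end{lemma}

\begin{proof}
Choose representatives $z,w$ with all faces zero. The cycle $d^2z$ is fixed by a transposition, and $z\cdot w$ and $w\cdot z$ differ by a permutation of sign $(-1)^{nr}$. So the first and last identities follow from Lemma \ref{normal}(2).

Let $\Theta\subset\bbG_m^2\times\square^2$ be the family of curves of bidegree $(1,1)$ given by
\begin{equation}\label{totaro}
x_1x_2\,tt'-x_2\,t-t'+1=0.
\end{equation}
It is flat over $\bbG_m^2$. Its face $t=0$ is empty. Its faces $t=\infty$, $t'=0$ and $t'=\infty$ are the graphs of $1/x_1$, $1/x_2$ and $1/(x_1x_2)$. Pull $z\times w$ back along $\Theta\to\bbG_m^2$ and push forward by $\kappa$, placing $t,t'$ first. This gives a cycle $h$ of dimension $p+q+1$ that meets the faces properly.

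A bad arc of a component of $h$ has $v(x_1x_2)>0$, and it projects to a bad arc of a product of components of $z$ and $w$. Divide \eqref{totaro} by $x_2$ if $v(x_2)<0$, and reduce it modulo the maximal ideal of $\calO$. We see that $(t,t')$ specializes into a curve defined over the field generated by the specialization of $x_2$. By \eqref{count}, the arc has dimension at most $p+q-1$. So the components of $h$ satisfy (sup). Their faces arise in the same way from faces of the components of $z$ and $w$, or else by products, $d$ and permutations. Hence $h$ is admissible. Finally
$$\partial h=dz\cdot w+\sigma(z\cdot dw)-d(z\cdot w),$$
where $\sigma$ moves the $(n+1)$-st coordinate to the front. Its sign is $(-1)^n$, so Lemma \ref{normal}(2) finishes the proof.
\end{proof}

In \cite{P0}, $\xi\wedge\eta$ is the signed sum of all shuffles of $\xi\cdot\eta$, and $\delta=\sum_l(-1)^l\delta_l$, where $\delta_l$ inserts $1/x$ in the $l$-th place. Apply these to representatives with all faces zero. By Lemma \ref{normal}(2), for classes of degrees $n$ and $r$,
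\begin{equation}\label{park}
\xi\wedge\eta=\binom{n+r}{n}\,\xi\cdot\eta,\qquad\delta\xi=-(n+1)\,d\xi.
\end{equation}
For smooth $X$ we use the same formulas with the internal product.

\begin{proof}[Proof of Theorem \ref{C}]
(1) The product \eqref{park} is associative and graded commutative with unit $[1]$, because the external product is. We have $\delta^2=(n+1)(n+2)d^2=0$ since $2d^2=0$. The Leibniz rule for $(\wedge,\delta)$ follows from Lemma \ref{leibniz} and the identities
$$(n+r+1)\binom{n+r}{n}=(n+1)\binom{n+r+1}{n+1}=(r+1)\binom{n+r+1}{n}.$$
The same computations, with one factor on $X$, give the module structure.

(2) Theorem \ref{comparison} identifies $ACH_*(X,*;m)$ with $ACH^{\Sum}_*(X,*;m)$, compatibly with $d$ and the external product. By Theorem \ref{KP} it is a CDGA for $(\,\cdot\,,d)$. As in (1), it is then a CDGA for $(\wedge,\delta)$.

Let ${\rm char}(k)=0$. The identities of Theorem \ref{KP} give
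$$dF_j\xi=F_jdV_jF_j\xi=F_jd(\xi\cdot V_j1)=jF_jd\xi,$$
because $F_jdV_j1=d1=0$. The restriction from modulus $2m$ to modulus $m$ is a map of CDGAs, and it is surjective by Proposition \ref{stable}. Hence $\gh_j$ is a ring homomorphism with $d\circ\gh_j=j\,\gh_j\circ d$. Define $\Phi_j=j^n\gh_j$ in degree $n$. Then $\Phi_j$ is a ring homomorphism that commutes with $d$, so it also respects $\wedge$ and $\delta$. By Theorem \ref{ghost},
$$(\Phi_1,\dots,\Phi_{m-1}):ACH_*(X,*;m)\longrightarrow\prod_{j=1}^{m-1}ACH_*(X,*;2)$$
is an isomorphism of CDGAs.
\end{proof}

\end{document}
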